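\documentclass[10pt]{amsart}
\usepackage[margin=0.9in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\newcommand{\R}{\mathbb R}
\newcommand{\K}{\mathcal K}
\newcommand{\cex}{c^{\mathrm{ex}}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Ai}{Ai}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}
\subjclass[2020]{35K57, 35C07, 35K65, 35B40, 92C50}
\keywords{Traveling waves; minimal speed; spreading speed; acid-mediated invasion; degenerate diffusion; Riccati equation.}

\begin{document}

\title[Invasion speeds in the Gatenby--Gawlinski system]{Invasion Speeds in the Degenerate Gatenby--Gawlinski Reaction-Diffusion System}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Gatenby--Gawlinski model of acid-mediated tumor invasion. The tumor diffusivity vanishes in healthy tissue, so linearizing ahead of the front selects no speed. For all positive parameters, we prove that traveling waves exist above an explicit speed, that there is a positive minimal wave speed, and that every tumor in $\R^n$ invades at a positive speed. As the ratio $D$ of tumor to acid diffusivity tends to zero, localized tumors spread at speed $(1+o(1))c_*$, where $c_*=2\sqrt{rD\min\{1,\delta/2\}}$ is the value suggested by matched asymptotics, $r$ is the tumor growth rate and $\delta$ is the toxicity of the acid. In this regime the minimal wave speed lies strictly below $c_*$, and we compute the relative defect with its constant. It has order $D^{1/3}$, $D^{1/4}$ or $D$ according as $\delta<2$, $\delta=2$ or $\delta>2$. The proofs rest on a Riccati equation for the flux per tumor cell and on its parabolic counterpart.
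\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and Main Results}

Solid tumors often acidify their surroundings. According to the acid-mediated invasion hypothesis, the acid diffuses into adjacent tissue, kills normal cells, and clears the space into which tumor cells then move. Gatenby and Gawlinski \cite{GG} expressed this hypothesis as a system of three equations. It has become a reference model in mathematical oncology, in part because it reproduces the cell-free gap observed around some aggressive tumors; see \cite{MGMM} for extensions. The basic quantitative problem for the model is the following.

\begin{quote}
How fast does a tumor advance if its cells can move only through tissue that its own acid has already damaged?
\end{quote}

The answers known to us concern traveling waves, either in a singular limit or in a simplified system. Fasano, Herrero and Rodrigo \cite{FHR} derived slow and fast waves by matched asymptotic expansions. Davis, van Heijster, Marangell and Rodrigo \cite{DHMR} constructed such waves by geometric singular perturbation theory, for small tumor diffusivity. Gallay and Mascia \cite{GM} treated the reduced system in which the acid equals the tumor density, and found waves of \emph{every} positive speed. These works do not determine the slowest wave of the full system, or the speed selected by an initially localized tumor.

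Our approach comes from the work of Chen, Hsiao, Hung, Li and Wang \cite{CHHLW} on consumers that have no linear growth at extinction. They obtain a speed restriction, invisible to the linearization, by following the Riccati equation for a logarithmic derivative across half of its fast root. They also arrange their barriers so that the consumer has to be appreciable only where its resource has developed. In the tumor model the resource is motility, which the acid creates just ahead of the front. We show that the same two devices determine the invasion speed.

In dimensionless form, the model on $\R^n$, $n\ge1$, is
\begin{equation}\label{eq:GG}
\left\{
\begin{aligned}
\partial_tu&=u(1-u-\delta w),\\
\partial_tv&=D\nabla\cdot\bigl((1-u)\nabla v\bigr)+rv(1-v),\\
\partial_tw&=\Delta w+k(v-w).
\end{aligned}
\right.
\end{equation}
Here $u$, $v$ and $w$ denote healthy tissue, tumor and excess acid, and $\delta,r,k,D>0$. The physiological regime is $D\ll1$. The healthy state is $E^0=(1,0,0)$, and the invaded state is $E^*=((1-\delta)_+,1,1)$.

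The main obstacle is that the motility $z:=1-u$ vanishes at $E^0$. The linearized tumor equation is $\partial_tv=rv$, which carries no information about speed. Moreover, $z$ depends on the whole past of the tumor through the acid, and the system has no comparison principle.

Traveling waves $(U,V,W)(\xi)$, with $\xi=x_1-ct$, solve
\begin{equation}\label{eq:TW}
\left\{
\begin{aligned}
cU'+U(1-U-\delta W)&=0,\\
D\bigl((1-U)V'\bigr)'+cV'+rV(1-V)&=0,\\
W''+cW'+k(V-W)&=0,
\end{aligned}
\right.
\end{equation}
subject to
\begin{equation}\label{eq:BC}
0<U,V,W<1,\qquad (U,V,W)(-\infty)=E^*,\qquad (U,V,W)(+\infty)=E^0.
\end{equation}
Let $\mathcal S$ be the set of $c\in\R$ for which \eqref{eq:TW}--\eqref{eq:BC} has a classical solution. Put
\[
\zeta_1:=\min\{1,\delta\},\qquad \zeta_*:=\min\{1,\delta/2\}.
\]
These are the motility far behind the front and the motility at the edge of a sharp tumor front. Two speeds organize the results:
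\[
c_*:=2\sqrt{rD\zeta_*},\qquad
\cex:=2\sqrt{rD\min\Bigl\{\zeta_1,\ \tfrac\delta2+\delta\sqrt{kD/r}\Bigr\}}\ \ge c_*.
\]
The first is the Fisher--KPP speed of the inner layer in the formal analysis of \cite{FHR}. The second comes from our construction. We also set
\begin{equation}\label{eq:omega}
\omega:=
\begin{cases}
\dfrac{a_1}{2}\Bigl(\dfrac{k\delta D}{2r}\Bigr)^{1/3},&\delta<2,\\[3mm]
\pi^{-1/2}(krD)^{1/4},&\delta=2,\\[2mm]
\dfrac{\pi^2kD}{2r\log^2(\delta/2)},&\delta>2,
\end{cases}
\end{equation}
where $-a_1=-2.338\ldots$ is the largest zero of the Airy function $\Ai$. Our main conclusion for waves is that, for every $\eps\in(0,1)$ and all small $D$,
\begin{equation}\label{eq:master}
\boxed{\ \bigl[c_*(1-(1-\eps)\omega),\infty\bigr)\subseteq\mathcal S\subseteq\bigl[c_*(1-(1+\eps)\omega),\infty\bigr).\ }
\end{equation}

We begin with two results that require no smallness.

\begin{theorem}[Existence above the constructive threshold]\label{thm:exist}
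For all $\delta,r,k,D>0$, we have $[\cex,\infty)\subseteq\mathcal S$.
\end{theorem}

The proof is a fixed-point argument in which the tumor profile is kept positive by a barrier for the flux per cell. Only the motility ahead of the level $V=1/2$ enters this barrier, which is why $\delta/2$ appears in place of $\delta$.

\begin{theorem}[A positive minimal speed]\label{thm:min}
For all $\delta,r,k,D>0$, the set $\mathcal S$ has a smallest element $c_{\min}$, and $c_{\min}>0$.
\end{theorem}

Thus the arbitrarily slow waves of the reduced system \cite{GM} disappear once the acid diffuses. The next result locates $c_{\min}$.

\begin{theorem}[Two-term law]\label{thm:two}
Fix $\delta,r,k>0$ and $\eps\in(0,1)$. Then \eqref{eq:master} holds for all sufficiently small $D$. In particular, $c_{\min}=c_*\bigl(1-(1+o(1))\omega\bigr)$ as $D\to0$.
\end{theorem}

The three cases of \eqref{eq:omega} have different origins. For $\delta<2$, the motility decreases linearly ahead of the tumor. For $\delta>2$, it is nearly constant across the cell-free gap, whose width is $k^{-1/2}\log(\delta/2)$. For $\delta=2$, the gap is about to open, and the delay in the death of healthy cells dominates. The correction need not be small: for $D=4\cdot10^{-5}$, $k=70$ and $r=\delta=1$, formula \eqref{eq:omega} gives $\omega\approx0.13$.

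We now turn to the Cauchy problem. We take continuous data $u_0,v_0,w_0:\R^n\to[0,1]$ with $\inf u_0>0$ and $v_0\not\equiv0$. The data are \emph{localized} if $1-u_0$, $v_0$ and $w_0$ have compact support. Global solutions are defined and constructed in Appendix~\ref{app:A}, and our results apply to every such solution. Define
\[
c_-:=\sup\Bigl\{c\ge0:\lim_{t\to\infty}\sup_{|x|\le ct}|(u,v,w)-E^*|=0\Bigr\},\qquad
c_+:=\inf\Bigl\{c\ge0:\lim_{t\to\infty}\int_{|x|\ge ct}v\,dx=0\Bigr\}.
\]

\begin{theorem}[Every tumor invades]\label{thm:invade}
For all $\delta,r,k,D>0$ there is $c_0=c_0(n,\delta,r,k,D)>0$ such that every solution satisfies $c_-\ge c_0$. For localized data, $c_+\le2\sqrt{rD\zeta_1}$.
\end{theorem}

\begin{theorem}[The invasion speed]\label{thm:speed}
For every $\eps\in(0,1)$ there is $D_0=D_0(n,\delta,r,k,\eps)>0$ such that, if $D\le D_0$, every solution with localized data satisfies
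\[
(1-\eps)c_*\le c_-\le c_+\le(1+\eps)c_*.
\]
\end{theorem}

Both proofs use a parabolic form of the Riccati equation, tested against a moving bump. It requires no bound on $\nabla z$. For a bump at rest it does not even require a lower bound on $z$, and this is what handles the degeneracy.

We do not claim that $\mathcal S=[c_{\min},\infty)$, that $c_-=c_+$ for fixed $D$, or that the correction $\omega$ also governs the Cauchy problem.

To our knowledge, the results advance \cite{FHR,DHMR,GM} in three ways. They treat the full system for all parameters, they identify the minimal speed beyond the formal approximation, and they give the first spreading theorem for \eqref{eq:GG}. Related two-component models, in which the obstacle is degraded by direct contact, are studied in \cite{CSBML,CFB}. In those models no diffusing signal precedes the front.

Several other ingredients are borrowed. Integrating a Riccati equation against $\phi^2$ is classical in oscillation theory. Weighted integrals of $\log v$ go back to Nash \cite{Nash} and Moser \cite{Moser}, and exponentially weighted energies to Gaffney and Davies \cite{Davies}. Our recurrence argument is in the spirit of the persistence method of \cite{DGM}. Corrections of the form $\pi^2/L^2$ and of Airy type occur for scalar fronts with a cutoff \cite{BD} and in slowly varying media \cite{NRR}.

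\section{The traveling-wave system and Riccati barriers for $c\ge\cex$}\label{sec:2}

Write $f(V):=rV(1-V)$ and
\[
Z:=1-U,\qquad J:=-DZV',\qquad q:=J/V.
\]
The tumor equation in \eqref{eq:TW} is equivalent to either of the identities
\begin{equation}\label{eq:J}
J'+\frac{c}{DZ}J=f(V),\qquad (cV-J)'=-f(V).
\end{equation}
Where $V>0$, it gives the Riccati equation
\begin{equation}\label{eq:ric}
q'=\frac{q(q-c)}{DZ}+r(1-V)=\frac{(q-c/2)^2}{DZ}+r(1-V)-\frac{c^2}{4DZ}.
\end{equation}

\subsection{Admissible profiles}

For $c>0$, put $\ell:=2c/r$. Let $\K_c$ be the set of nonincreasing $V:\R\to[0,1]$ such that
\begin{equation}\label{eq:K}
\int_{-\infty}^0(1-V)\le\ell,\qquad \int_\xi^\infty V\le\frac\ell2e^{-\xi/\ell}\quad(\xi\ge0).
\end{equation}
This set is nonempty and convex. It is compact in $L^1_{\rm loc}(\R)$ by Helly's theorem and Fatou's lemma. By monotonicity, each $V\in\K_c$ satisfies
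\begin{equation}\label{eq:tail}
V(\xi)\le e^{1-\xi/\ell}\qquad(\xi\ge\ell).
\end{equation}

Let $\mu_\pm:=(\sqrt{c^2+4k}\pm c)/2$, and let
\[
G(\xi):=\frac{k}{\mu_++\mu_-}\begin{cases}e^{-\mu_+\xi},&\xi\ge0,\\ e^{\mu_-\xi},&\xi\le0.\end{cases}
\]
Then $\int G=1$, $G\le\sqrt k/2$ and $G''+cG'-kG=-k\delta_0$. To $V\in\K_c$ we associate
\begin{equation}\label{eq:WU}
W:=G*V,\qquad \frac1{U(\xi)}:=\int_0^\infty\exp\Bigl(-\int_0^s\bigl(1-\delta W(\xi+c\tau)\bigr)d\tau\Bigr)ds.
\end{equation}

\begin{lemma}[Acid and motility]\label{lem:WU}
For $V\in\K_c$, the functions \eqref{eq:WU} solve the first and third equations of \eqref{eq:TW}, with the limits in \eqref{eq:BC}. They depend continuously on $(c,V)$ for locally uniform convergence. The functions $W$ and $Z$ are nonincreasing, and
\begin{equation}\label{eq:bounds}
0<Z\le\min\{1,\delta W\}\le\zeta_1,\qquad |W'|\le\frac{\sqrt k}2,\qquad W(0)\le\frac12+\frac{\sqrt k\,c}{2r}.
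\end{equation}
As $c\to0$, uniformly in $V\in\K_c$ and $\xi\ge0$,
\begin{equation}\label{eq:Wasy}
W(\xi)=\tfrac12e^{-\sqrt k\xi}+O(c).
\end{equation}
\end{lemma}

\begin{proof}
The function $W$ is positive and decreases from $1$ to $0$. By \eqref{eq:K}, $\int_\xi^\infty W$ is bounded locally uniformly in $(\xi,c)$ and uniformly in $V$. Hence the integral defining $1/U$ converges, and dominated convergence gives the continuity statement.

Differentiation gives $c(1/U)'=(1-\delta W)/U-1$, which is the equation for $U$. Since $W$ is positive and nonincreasing, $1/U$ is nonincreasing and exceeds $1$. Also $1/U\le(1-\delta W)^{-1}$ wherever $\delta W<1$. This proves the bounds on $Z$ and the limit of $U$ at $+\infty$. The limit at $-\infty$ follows by monotone convergence.

Next, $|W'|\le\|G\|_\infty$, because $V$ has total variation $1$. Finally,
\[
\int_\xi^\infty G=\frac{\mu_-}{\mu_++\mu_-}e^{-\mu_+\xi}\le\frac12\quad(\xi\ge0),\qquad
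-\ell\|G\|_\infty\le W(\xi)-\int_\xi^\infty G\le\frac\ell2\|G\|_\infty.
\]
These inequalities give the bound on $W(0)$ and \eqref{eq:Wasy}.
\end{proof}

\begin{lemma}[Every wave is admissible]\label{lem:structure}
Let $(U,V,W)$ solve \eqref{eq:TW}--\eqref{eq:BC}. Then $c>0$ and $0<J<cV$. After a translation that makes $V(0)=1/2$, we have $V\in\K_c$, and \eqref{eq:WU} holds.
\end{lemma}

\begin{proof}
By \eqref{eq:J}, $cV-J$ is strictly decreasing. By the mean value theorem, $J\to0$ along some sequences tending to $\pm\infty$. Hence $cV-J$ decreases from $c$ to $0$. Therefore $c>0$, $J<cV$ and $J(\pm\infty)=0$. The first identity in \eqref{eq:J} now gives
\begin{equation}\label{eq:Jformula}
J(\xi)=\int_{-\infty}^\xi\exp\Bigl(-\int_s^\xi\frac{c}{DZ}\Bigr)f(V(s))\,ds>0.
\end{equation}
Thus $V$ decreases. With $V(0)=1/2$, the second identity gives
\begin{equation}\label{eq:mass}
\int_{-\infty}^0f(V)\le c,\qquad\int_\xi^\infty f(V)\le cV(\xi)\quad(\xi\ge0).
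\end{equation}
Since $f(V)\ge\frac r2\min\{V,1-V\}$, we obtain the first bound in \eqref{eq:K}. Also $I(\xi):=\int_\xi^\infty V$ satisfies $I\le\ell V=-\ell I'$ for $\xi\ge0$, which yields the second bound.

The homogeneous equation for $W$ has no nonzero bounded solution. The homogeneous equation for $1/U$ has no nonzero solution bounded at $+\infty$. This proves \eqref{eq:WU}.
\end{proof}

\subsection{Existence from a barrier}

For $V\in\K_c$ and the associated $Z$, put
\[
\mathcal R(\xi,q):=\frac{q(q-c)}{DZ(\xi)}+r=\frac{(q-c/2)^2}{DZ(\xi)}+r-\frac{c^2}{4DZ(\xi)}.
\]
For $0<q<c$, this expression increases with $Z(\xi)$, so it is nonincreasing in $\xi$.

\begin{lemma}[Riccati barrier]\label{lem:barrier}
Assume $c>0$ and $c^2\ge\frac32rD\zeta_1$. Suppose that a continuous, piecewise $C^1$ function $\bar q:[0,\infty)\to(c/3,c)$ satisfies $\bar q'\ge\mathcal R(\xi,\bar q)$ for every $V\in\K_c$. Then $c\in\mathcal S$.
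\end{lemma}

\begin{proof}
Fix $V\in\K_c$ and the associated $Z$. We construct a solution $\widetilde V$ of
\begin{equation}\label{eq:frozen}
D(Z\widetilde V')'+c\widetilde V'+f(\widetilde V)=0,\qquad\widetilde V(0)=1/2.
\end{equation}
In this proof, $J$ and $q$ are those of $\widetilde V$.

\emph{Step 1: the left half-line.} The constants $1/2$ and $1$ are a subsolution and a supersolution. Solving on $[-j,0]$ and letting $j\to\infty$ gives a solution on $(-\infty,0]$ with values in $[1/2,1]$.

Consider any such solution. It is less than $1$ by uniqueness for the initial value problem. Since it is bounded, $J\to0$ along a sequence tending to $-\infty$, so \eqref{eq:Jformula} holds for $\widetilde V$. Thus $\widetilde V$ decreases. If $\widetilde V(-\infty)<1$, then \eqref{eq:Jformula} and $Z\ge Z(0)$ would bound $J$ away from zero, which is impossible. Hence $\widetilde V(-\infty)=1$ and $J(-\infty)=0$.

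The solution is unique. Indeed, $f$ is strictly decreasing on $[1/2,1]$, so the difference of two solutions has no positive maximum. Finally, \eqref{eq:Jformula} and $f\le r/4$ give
\[
q(0)=2J(0)\le\frac{rD\zeta_1}{2c}\le\frac c3<\bar q(0).
\]

\emph{Step 2: the right half-line.} Continue $\widetilde V$ to $\xi>0$. While $\widetilde V>0$, formula \eqref{eq:Jformula} gives $q>0$, and \eqref{eq:ric} gives $q'<\mathcal R(\xi,q)$. At a first contact with $\bar q$ we would have $q'\ge\bar q'(\xi-)\ge\mathcal R(\xi,q)$, a contradiction.

Hence $0<q<c$. The logarithmic derivative $\widetilde V'/\widetilde V=-q/(DZ)$ is then locally bounded, so $\widetilde V$ is global, positive and decreasing. Since $c\widetilde V-J>0$ on $[0,\infty)$, the bounds \eqref{eq:mass} hold for $\widetilde V$. As in Lemma~\ref{lem:structure}, $\widetilde V\in\K_c$.

\emph{Step 3: the fixed point.} Let $V_j\to V$ in $\K_c$. Then $Z_j\to Z>0$ locally uniformly. The pairs $(\widetilde V_j,J_j)$ are bounded, and they are locally equicontinuous by \eqref{eq:J}. Every limit solves \eqref{eq:frozen} and takes values in $[1/2,1]$ on $(-\infty,0]$, so it equals $\widetilde V$.

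Thus $V\mapsto\widetilde V$ is continuous on $\K_c$, and the Schauder--Tychonoff theorem gives a fixed point. Together with \eqref{eq:WU}, it solves \eqref{eq:TW}--\eqref{eq:BC}. It is smooth by the equations.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exist}]
Let $c\ge\cex$. Then $c^2\ge c_*^2\ge2rD\zeta_1$. The constant $\bar q=c/2$ is a barrier provided that $4rDZ(0)\le c^2$ for every $V\in\K_c$. If $c^2\ge4rD\zeta_1$, this follows from $Z\le\zeta_1$. Otherwise $c\le2\sqrt{rD}$, and \eqref{eq:bounds} gives
\[
4rDZ(0)\le4rD\Bigl(\frac\delta2+\delta\sqrt{kD/r}\Bigr)=(\cex)^2\le c^2.
\]
Lemma~\ref{lem:barrier} applies.
\end{proof}

\section{Nonexistence for $c<c_{\min}$}

From now on, waves are normalized by $V(0)=1/2$.

\begin{lemma}[Integrated Riccati inequality]\label{lem:test}
Every wave satisfies
\begin{equation}\label{eq:test}
\int\phi^2\Bigl(r(1-V)-\frac{c^2}{4DZ}\Bigr)\le D\int Z\phi'^2\qquad\text{for all }\phi\in C_c^1(\R).
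\end{equation}
\end{lemma}

\begin{proof}
Put $p=q-c/2$. Multiply \eqref{eq:ric} by $\phi^2$, integrate by parts, and use $-2\phi\phi'p-\phi^2p^2/(DZ)\le DZ\phi'^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:min}]
Fix $A>0$ and a nonzero $\phi\in C_c^1(0,A)$ with $D\int\phi'^2\le\frac r4\int\phi^2$. For any wave, $V\le1/2$ and $Z\ge Z(A)$ on $[0,A]$. Hence \eqref{eq:test} gives $c^2\ge rDZ(A)$.

Suppose that $c\le1$. Since $V\ge1/2$ on $(-\infty,0]$, we have $W\ge\frac12\int_{A+1}^\infty G\ge w_1$ on $[A,A+1]$, with $w_1>0$ independent of the wave and of $c$. By \eqref{eq:WU},
\[
\frac1{U(A)}\ge1+\int_0^1e^{-s}\bigl(e^{\delta w_1s}-1\bigr)ds.
\]
So $Z(A)$ is bounded below by a positive constant, and $c:=\inf\mathcal S$ is positive.

Take waves with speeds $c_j\to c$. Along a subsequence, $V_j\to V\in\K_c$ in $L^1_{\rm loc}$. Then $(U_j,W_j)$ converges locally uniformly to the pair \eqref{eq:WU}. Since $0<J_j<c_j$, we can pass to the limit in \eqref{eq:J} as in Step~3 above. The limit solves \eqref{eq:TW}, has the required limits, and satisfies $V(0)=1/2$. Uniqueness for the initial value problem gives $0<V<1$. Thus $c\in\mathcal S$.
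\end{proof}

\section{Waves Below the Constructive Threshold}

In this section $\delta,r,k$ are fixed and $D\to0$. For $\delta>2$, put $L:=k^{-1/2}\log(\delta/2)$.

\begin{lemma}[Motility ahead of the front]\label{lem:Z}
The following estimates hold uniformly for $0<c\le2\sqrt{rD}$ and $V\in\K_c$.
\begin{enumerate}
\item[(a)] If $\delta<2$, then $Z=\zeta_*e^{-\sqrt k\xi}+O(\sqrt D)$ on $[0,\infty)$.
\item[(b)] If $\delta=2$, then $Z\ge1-(2+o(1))\omega$ on $[0,D^{1/3}]$. If also $c/c_*\to1$, then $Z(0)=1-(2+o(1))\omega$.
\item[(c)] If $\delta>2$ and $0<L'<L<L''$ are fixed, then $Z=1-o(D)$ on $[0,L']$. Moreover, $Z\le1-\eps'$ on $[L'',\infty)$ for some fixed $\eps'>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By \eqref{eq:Wasy}, $1-\delta W$ is bounded below by a positive constant on $[0,\infty)$. Insert $W(\xi+c\tau)\ge W(\xi)-\sqrt kc\tau/2$ into \eqref{eq:WU} and use $e^{-x}\ge1-x$. This gives $1/U\ge(1-\delta W)^{-1}-O(c)$. Together with $Z\le\delta W$, it shows that $Z=\delta W+O(c)$, and \eqref{eq:Wasy} concludes.

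(b) Here $c_*=2\sqrt{rD}$. For $0\le\xi\le D^{1/3}$, \eqref{eq:Wasy} gives
\[
1-2W(\xi+c\tau)\le\sqrt kc_*\tau+O(D^{1/3}).
\]
Substitute $s=\theta/\sqrt{c_*}$ in \eqref{eq:WU}. Since $D^{1/3}/\sqrt{c_*}\to0$, Fatou's lemma yields
\[
\frac{\sqrt{c_*}}{U(\xi)}\ge(1+o(1))\int_0^\infty e^{-\sqrt k\theta^2/2}d\theta=(1+o(1))\Bigl(\frac{\pi}{2\sqrt k}\Bigr)^{1/2}.
\]
This says that $U\le(2+o(1))\omega$. At $\xi=0$, we have
\[
\frac{\sqrt c}{U(0)}=\int_0^\infty e^{-g_c(\theta)+O(\sqrt c\,\theta)}d\theta,\qquad g_c(\theta):=\int_0^{\theta/\sqrt c}\bigl(1-e^{-\sqrt kc\tau}\bigr)d\tau\to\frac{\sqrt k\theta^2}2.
\]
By convexity, $g_c(\theta)\ge\theta g_c(1)$ for $\theta\ge1$. Dominated convergence gives the second claim.

(c) Put $h=(L-L')/2$. By \eqref{eq:Wasy}, $\delta W\ge1+\eps_1$ on $[0,L'+h]$ for some fixed $\eps_1>0$. Hence $1/U\ge\int_0^{h/c}e^{\eps_1s}ds$ on $[0,L']$, so $U=o(D)$ there. On $[L'',\infty)$, use $Z\le\delta W$ and \eqref{eq:Wasy}.
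\end{proof}

For $\delta<2$, we use the scales
\[
\beta:=\Bigl(\frac{kD\zeta_*}{r}\Bigr)^{1/3},\qquad\lambda:=\frac{\beta}{\sqrt k},\qquad\text{so that}\qquad\frac{D\zeta_*}{\lambda^2}=r\beta,\qquad\omega=\frac{a_1\beta}2.
\]
Since $\sqrt D=o(\beta)$, Lemma~\ref{lem:Z}(a) gives
\begin{equation}\label{eq:Zlin}
Z(\lambda y)=\zeta_*\bigl(1-\beta y+o(\beta)\bigr)\qquad\text{locally uniformly in }y\ge0.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
\emph{Step 1: nonexistence.} Suppose that, along a sequence $D\to0$, there are waves with $c\le c_*(1-(1+\eps)\omega)$. Then $c^2\le c_*^2(1-(2+\eps)\omega)$ for small $D$. We apply \eqref{eq:test} with test functions supported at a distance at least of order $D^{1/3}$ to the right of $0$. On their supports, $V=o(D)$ by \eqref{eq:tail}.

\smallskip\noindent{\bf Case $\delta<2$.} Take $\phi(\xi)=\psi(\xi/\lambda)$ with $\psi\in C_c^1(0,\infty)$. Use \eqref{eq:Zlin}, divide by $r\beta\lambda$, and let $D\to0$. We obtain
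\[
\Bigl(1+\frac\eps2\Bigr)a_1\int\psi^2\le\int\bigl(\psi'^2+y\psi^2\bigr)dy.
\]
This is impossible, because $a_1$ is the lowest Dirichlet eigenvalue of $-\partial_y^2+y$ on $(0,\infty)$.

\smallskip\noindent{\bf Case $\delta=2$.} Take $\phi(\xi)=\psi(\xi/D^{1/3})$ with a fixed nonzero $\psi\in C_c^1(0,1)$. Lemma~\ref{lem:Z}(b) gives $r(\eps+o(1))\omega\le CD^{1/3}$. This is impossible, because $\omega$ has order $D^{1/4}$.

\smallskip\noindent{\bf Case $\delta>2$.} Here $\omega=\pi^2D/(2rL^2)$. For any fixed $\phi\in C_c^1(0,L)$, Lemma~\ref{lem:Z}(c) gives, in the limit,
\[
\Bigl(1+\frac\eps2\Bigr)\frac{\pi^2}{L^2}\int\phi^2\le\int\phi'^2.
\]
This contradicts the value of the lowest Dirichlet eigenvalue of $(0,L)$.

\smallskip
\emph{Step 2: existence.} By Theorem~\ref{thm:exist}, it suffices to treat $c_*(1-(1-\eps)\omega)\le c\le\cex$. For these speeds,
\[
c\le2\sqrt{rD},\qquad c/c_*\to1,\qquad c^2\ge c_*^2\bigl(1-2(1-\eps)\omega\bigr)\ge\tfrac32rD\zeta_1.
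\]
In each case we give a barrier $\bar q=(\frac12+o(1))c$ and apply Lemma~\ref{lem:barrier}.

\smallskip\noindent{\bf Case $\delta<2$.} Put $b=(1-\eps)a_1$ and fix $b'\in(b,a_1)$. The function $\Pi(y):=-\Ai'(y-b')/\Ai(y-b')$ is smooth on $[0,\infty)$ and satisfies $\Pi'=\Pi^2+b'-y$. The expansion $-\Ai'(s)/\Ai(s)=\sqrt s+O(1/s)$ shows that $\Pi'(y)\to0$ as $y\to\infty$. Fix $Y>0$ with $\Pi'(Y)<b'-b$, and set
\[
\bar q(\xi):=\frac c2+\frac{D\zeta_*}{\lambda}\,\Pi\bigl(\min\{\xi/\lambda,Y\}\bigr).
\]
For $\xi=\lambda y$ with $0\le y\le Y$, \eqref{eq:Zlin} gives
\[
\mathcal R(\xi,\bar q)\le r\beta\bigl(\Pi^2+b-y+o(1)\bigr)=r\beta\bigl(\Pi'+b-b'+o(1)\bigr)<r\beta\Pi'=\bar q'.
\]
At $y=Y$ this also shows that $\mathcal R(\xi,\bar q)<0$. The sign persists for $\xi\ge\lambda Y$, since $\bar q$ is constant there and $\mathcal R$ is nonincreasing in $\xi$.

\smallskip\noindent{\bf Case $\delta=2$.} By Lemma~\ref{lem:Z}(b), $4rDZ(0)\le c^2$. Hence $\bar q=c/2$ is a barrier.

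\smallskip\noindent{\bf Case $\delta>2$.} Fix $L''>L$ and $m>0$ with $(1-\eps)\pi^2/L^2<m^2<\pi^2/(L'')^2$, and set
\[
\bar q(\xi):=\frac c2+Dm\tan\Bigl(m\bigl(\min\{\xi,L''\}-L''/2\bigr)\Bigr).
\]
On $[0,L'']$, the bound $Z\le1$ gives
\[
\mathcal R(\xi,\bar q)\le\frac{(\bar q-c/2)^2}{D}+(1-\eps)\frac{\pi^2D}{L^2}<\frac{(\bar q-c/2)^2}{D}+Dm^2=\bar q'.
\]
On $[L'',\infty)$, Lemma~\ref{lem:Z}(c) gives $\mathcal R(\xi,\bar q)\le r-(1+o(1))r/(1-\eps')<0$.
\end{proof}

\section{Asymptotic behavior of the Cauchy problem}\label{sec:5}

For the rest of the paper, including the appendices, we measure lengths in units of $\sqrt D$. A speed $c$ becomes $\sigma=c/\sqrt D$, and
\begin{equation}\label{eq:scaled}
\partial_tv=\nabla\cdot(z\nabla v)+f(v),\qquad\partial_tz=(1-z)(\delta w-z).
\end{equation}
The parameter $D$ now appears only in Duhamel's formula for the acid. Let $\tau$ be an exponential random variable of rate $k$, and let $N$ be an independent standard Gaussian vector. Then
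\begin{equation}\label{eq:acid}
w(t,x)=\mathbb E\bigl[v(t-\tau,x+\sqrt{2\tau/D}\,N);\,\tau<t\bigr]+\mathbb E\bigl[w_0(x+\sqrt{2t/D}\,N);\,\tau\ge t\bigr].
\end{equation}
Comparison in the equation for $z$ gives two rules at each fixed $x$.
\begin{enumerate}
\item[(Z1)] If $0<\zeta<1$ and $\delta w\ge\zeta$ on $[t-T,t]$, then $z(t)\ge\underline z(T)$. Here $\underline z'=(1-\underline z)(\zeta-\underline z)$ and $\underline z(0)=0$, so $\underline z$ increases to $\zeta$.
\item[(Z2)] If $z(0)=0$ and $\delta w\le\zeta$ on $[0,t]$, then $z(t)\le\zeta$.
\end{enumerate}
For $t>0$, the functions $v$ and $z$ are continuous and positive (Appendix~\ref{app:A}). The standard estimates (P1)--(P3) used below are stated in Appendix~\ref{app:B}.

\subsection{The parabolic Riccati inequality}

Let $\phi\in C_c^1(B_R)$ with $\int\phi^2=1$. For a $C^1$ path $y(t)$, define
\[
M(t):=\int\phi^2(x-y(t))\,v\,dx,\qquad H(t):=\int\phi^2(x-y(t))\log v\,dx.
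\]
Jensen's inequality gives $H\le\log M\le0$.

\begin{lemma}\label{lem:pric}
For almost every $t>0$,
\begin{equation}\label{eq:pric}
H'\ge r(1-M)-\int|\nabla\phi|^2-\frac{|\dot y|^2}4\int\frac{\phi^2(x-y(t))}{z}\,dx.
\end{equation}
If $y$ is constant and $0<t_1<t_2$, then
\begin{equation}\label{eq:persist}
M(t_2)\ge M(t_1)\log2-(t_2-t_1)\int|\nabla\phi|^2.
\end{equation}
\end{lemma}

\begin{proof}
Put $p=\nabla\log v$. Test \eqref{eq:scaled} with $\phi^2(x-y(t))/v$, and integrate the transport term by parts. This gives
\[
H'=r(1-M)+\int\Bigl(z\phi^2|p|^2+\phi\,p\cdot(\phi\dot y-2z\nabla\phi)\Bigr).
\]
Completing the square bounds the integrand below by
\[
-\frac{|\phi\dot y-2z\nabla\phi|^2}{4z}=-\frac{\phi^2|\dot y|^2}{4z}+\phi\,\dot y\cdot\nabla\phi-z|\nabla\phi|^2.
\]
The middle term has integral zero and $z\le1$, so \eqref{eq:pric} follows.

For constant $y$, the same computation with $1+v$ in place of $v$ gives $\frac d{dt}\int\phi^2\log(1+v)\ge-\int|\nabla\phi|^2$. Since $v\log2\le\log(1+v)\le v$, we obtain \eqref{eq:persist}.
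\end{proof}

\begin{lemma}[Saturation]\label{lem:sat}
\textup{(i)} For $\zeta,m,\eta>0$ there is $L=L(n,r,\zeta,m,\eta)\ge1$ with the following property. If $t>L$, and $z\ge\zeta$ and $v\ge m$ on $[t-L,t]\times B_L(y)$, then $v(t,y)\ge1-\eta$.

\textup{(ii)} If $z$ and $v$ are bounded below by positive constants on a cone $\{|x|\le\sigma(t-t_1)\}$ with $\sigma>0$, then $c_-\ge\sigma\sqrt D$.
\end{lemma}

\begin{proof}
(i) Apply (P3) to $g=1-v$ with $\Phi=e^{-\mu|x-y|}$ and $\mu^2=rm/2$. On $[t-L,t]$ it gives
\[
\frac d{dt}\int g^2\Phi^2\le-rm\int g^2\Phi^2+2rm\int_{|x-y|>L}\Phi^2.
\]
For large $L$, the integral $\int g^2\Phi^2$ is therefore arbitrarily small on $[t-1,t]$. Now use (P2).

(ii) By (i), $v\to1$ uniformly in every cone of smaller speed. By \eqref{eq:acid} the same holds for $w$, and (Z1) gives $\liminf z\ge\zeta_1$ there. If $\delta\ge1$, this finishes the proof. If $\delta<1$, then $\partial_tz\le(1-z)(\delta-z)$ and $\sup z(0,\cdot)<1$, so $\limsup_{t\to\infty}\sup_xz\le\delta$.
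\end{proof}

\subsection{Decay ahead of the front}

For localized data, choose $R_0>0$ so that $z(0,\cdot)$, $v_0$ and $w_0$ vanish for $|x|\ge R_0$.

\begin{lemma}\label{lem:outer}
Let $\zeta\in(0,1]$, $\sigma>2\sqrt{r\zeta}$ and $\xi(t,x):=|x|-R_0-\sigma t$. There are $C,\mu>0$, depending only on $n,r,\zeta,\sigma$, with the following property. If $z\le\zeta$ on $\{\xi\ge0,\ t\le T\}$, then
\begin{equation}\label{eq:outer}
\int_{B_1(y)}v(t,x)\,dx\le Ce^{-\mu\xi(t,y)}\qquad(t\le T,\ y\in\R^n).
\end{equation}
If the hypothesis holds for every $T$, then $c_+\le\sigma\sqrt D$.
\end{lemma}

\begin{proof}
First apply (P3) with $\Phi=\exp(a\min\{|x|,j\}-|x|)$ and let $j\to\infty$. This shows that $\int v^2e^{2(a-1)|x|}$ is locally bounded in time for every $a>0$.

Put $\mu=\sigma/(2\zeta)$, and choose $\nu>0$ so small that $\gamma:=\sigma\mu-\zeta(\mu+\nu)^2-r>0$. We may now apply (P3) with $\Phi=e^{\mu\xi_+-\nu|x-y|}$. The last factor in (P3) is at most $-\gamma$ where $\xi>0$, and at most $\nu^2+r$ elsewhere. Since $v\le1$, the integral $E=\int v^2\Phi^2$ satisfies
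\[
E'\le-2\gamma E+2(\nu^2+r+\gamma)\int e^{-2\nu|x|},\qquad E(0)\le\int e^{-2\nu|x|}.
\]
Thus $E\le C$, which gives \eqref{eq:outer}. Integrating in $y$ gives $\int_{|x|\ge\sigma't}v\to0$ for every $\sigma'>\sigma$.
\end{proof}

\subsection{Invasion for all parameters}

\begin{proof}[Proof of Theorem~\ref{thm:invade}]
For localized data, (Z2) gives $z\le\zeta_1$ for $|x|\ge R_0$. The upper bound therefore follows from Lemma~\ref{lem:outer}.

For the lower bound, fix $R\ge1$ and $\phi$ with $\int|\nabla\phi|^2\le\min\{r/4,1/100\}$. Write $M_y$ and $H_y$ for the functionals along the constant path $y$. By \eqref{eq:pric},
\begin{equation}\label{eq:static}
H_y'\ge r\bigl(\tfrac34-M_y\bigr)\ge-\tfrac r4.
\end{equation}

\emph{Step 1: mass creates motility.} We claim that for each $m\in(0,1)$ there is $\kappa_m\in(0,1)$, independent of the solution, such that for $t>4$,
\begin{equation}\label{eq:create}
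M_y\ge m\text{ on }[t-4,t]\quad\Longrightarrow\quad z(t,\cdot),\,v(t,\cdot)\ge\kappa_m\text{ on }B_{3R}(y).
\end{equation}
Indeed, $\int_{B_R(y)}v\ge m/\|\phi\|_\infty^2$ on $[t-4,t]$. The contribution of $\tau\in[1/2,1]$ to \eqref{eq:acid} then bounds $w$ below on $[t-3,t]\times B_{4R}(y)$. By (Z1), $z$ is bounded below on $[t-2,t]\times B_{4R}(y)$. Since $\sup_{B_R(y)}v(t-1,\cdot)\ge m$, the claim follows from (P1).

\emph{Step 2: good times propagate.} Call $t>0$ \emph{good for $y$} if $M_y(t)\ge1/2$. In that case, \eqref{eq:persist} gives $M_y\ge1/4$ on $[t,t+4]$. By \eqref{eq:create},
\[
H_{y'}(t+4)\ge-C_0:=\log\kappa_{1/4}\qquad\text{whenever }|y'-y|\le R.
\]
At times that are not good for $y'$, \eqref{eq:static} gives $H_{y'}'>r/4$. Since $H_{y'}\le0$, there is a good time for $y'$ in $[t+4,t+T_0]$, where $T_0:=4+4C_0/r$.

\emph{Step 3: a cone of positivity.} Since $H_0(1)$ is finite, the same argument gives a good time $t_*$ for the origin. By induction, every $y$ with $|y|\le jR$ has a good time not later than $t_*+jT_0$. This time is followed by a sequence of good times for $y$ with gaps in $[4,T_0]$. Step~2 and \eqref{eq:static} then give
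\[
\log M_y(t)\ge H_y(t)\ge-C_0-rT_0/4\qquad(t\ge t_*+jT_0+4).
\]
By \eqref{eq:create}, $z$ and $v$ are bounded below on $\{|x|\le(R/T_0)(t-t_*-T_0-8)\}$. Lemma~\ref{lem:sat}(ii) proves the theorem with $c_0=\sqrt D\,R/T_0$.
\end{proof}

\section{The spreading speed for small $D$}

We prove the two bounds of Theorem~\ref{thm:speed} separately.

\subsection{Invasion for $c<c_*$}

Fix $0<\sigma<2\sqrt{r\zeta_*}$. We show that $c_-\ge\sigma\sqrt D$ for small $D$.

\smallskip\noindent{\bf Choice of the bump.} Fix $\zeta<\zeta'<\zeta''<\zeta_*$ with $\sigma^2<4r\zeta$. Choose $R\ge\max\{1,\sigma\}$ and $\phi$ such that
\[
\gamma:=r-\frac{\sigma^2}{4\zeta}-\int|\nabla\phi|^2>0.
\]
With $\kappa=\kappa(n,r,R,\zeta)$ from (P1), put
\[
h:=\log\min\{1/2,\kappa\gamma/r\}-r,\qquad m:=\kappa e^h.
\]

\smallskip\noindent{\bf Choice of the delays.} Choose $\eta\in(0,1/4)$ with $\delta(1-\eta)(\frac12-\eta)\ge\zeta''$. By (Z1), there is $T_1$ such that $z\ge\zeta'$ at any point where $\delta w\ge\zeta''$ has held for a time $T_1$. Choose $T_2$ with $\frac12\mathbb P(\tau\le T_2)>\frac12-\eta$. Take $L=L(n,r,\zeta,m,\eta)$ from Lemma~\ref{lem:sat}, and set
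\[
\Lambda:=\sigma(T_1+T_2)+(1+\sigma)L+7R,\qquad T_3:=T_1+T_2+L+3.
\]
None of these constants depends on $D$ or on the solution.

\smallskip\noindent{\bf Choice of $D$ and of the initial ball.} Choose $D_0$ such that, for $D\le D_0$,
\[
\mathbb P\bigl(\tau\le T_2,\ \sqrt{2\tau/D}\,N_1<-\Lambda\bigr)>\tfrac12-\eta.
\]
Fix such a $D$. Large balls approximate half-spaces, so there is $X_0>\Lambda$ such that
\begin{equation}\label{eq:half}
\mathbb P\bigl(\tau\le T_2,\ |x+\sqrt{2\tau/D}\,N|<\rho\bigr)\ge\tfrac12-\eta\qquad\text{if }\rho\ge X_0-\Lambda\text{ and }|x|\le\rho+\Lambda.
\end{equation}
Here we used that the probability is radially nonincreasing in $x$.

By Theorem~\ref{thm:invade}, $(v,z)\to(1,\zeta_1)$ locally uniformly. Hence there is $t_0>0$ such that, with $X(t):=X_0+\sigma(t-t_0)$,
\begin{equation}\label{eq:start}
v\ge1-\eta\quad\text{and}\quad z\ge\zeta'\qquad\text{for }t_0\le t\le t_0+T_3,\ \ |x|\le X(t)+7R.
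\end{equation}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:speed}]
Let $T\ge t_0+T_3$ be any time such that
\begin{equation}\label{eq:boot}
z\ge\zeta\qquad\text{for }t_0\le t\le T,\ \ |x|\le X(t)+6R.
\end{equation}
By \eqref{eq:start}, $T=t_0+T_3$ is such a time. We show that \eqref{eq:boot} extends beyond $T$.

\emph{Step 1: the tumor follows the moving bump.} Let $t_1\in[t_0+3,T]$ and $|y_1|\le X(t_1)$. The path $y(t)=X(t)y_1/X(t_1)$ satisfies $|\dot y|\le\sigma$ and $|y(t)|\le X(t)$. By \eqref{eq:pric} and \eqref{eq:boot},
\[
H'\ge\gamma-rM\ge-r\qquad\text{on }[t_0,t_1].
\]
Since $\sigma\le R$, the cylinder $[t-2,t]\times B_{4R}(y(t))$ lies in the region \eqref{eq:boot} for $t\in[t_0+2,t_1]$. Also $B_R(y(t-1))\subset B_{3R}(y(t))$. So (P1) gives
\begin{equation}\label{eq:harn}
v(t,\cdot)\ge\kappa M(t-1)\qquad\text{on }B_{3R}(y(t)).
\end{equation}

Fix $t\in[t_0+2,t_1]$. Let $t'$ be the last time in $[t_0+1,t-1]$ at which $M\ge\gamma/r$, or $t'=t_0+1$ if there is none. By \eqref{eq:harn} or \eqref{eq:start}, respectively, $H(t'+1)\ge h+r$. The function $H$ increases on $(t',t-1)$, and $H'\ge-r$ throughout. Hence $H(t)\ge h$.

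In particular $M(t_1-1)\ge e^h$, and \eqref{eq:harn} gives $v(t_1,y_1)\ge m$. We have proved that
\begin{equation}\label{eq:vm}
v\ge m\qquad\text{for }t_0+3\le t\le T,\ \ |x|\le X(t).
\end{equation}

\emph{Step 2: the tumor saturates at a bounded distance.} By Lemma~\ref{lem:sat}(i) for $t\ge t_0+3+L$, and by \eqref{eq:start} for earlier times,
\[
v\ge1-\eta\qquad\text{for }t_0\le t\le T,\ \ |x|\le X(t)-(1+\sigma)L.
\]

\emph{Step 3: the acid restores the motility.} Put $\rho=X(T)+7R-\Lambda$. By Step~2, $v\ge1-\eta$ on $[T-T_1-T_2,T]\times B_\rho$. Then \eqref{eq:acid} and \eqref{eq:half} give
\[
\delta w\ge\delta(1-\eta)\bigl(\tfrac12-\eta\bigr)\ge\zeta''\qquad\text{for }T-T_1\le t\le T,\ \ |x|\le X(T)+7R.
\]
Hence $z(T,x)\ge\zeta'>\zeta$ for $|x|\le X(T)+7R$. By continuity, \eqref{eq:boot} extends beyond $T$.

The set of admissible $T$ is also closed. Therefore \eqref{eq:boot} and \eqref{eq:vm} hold for every $T$, and Lemma~\ref{lem:sat}(ii) gives $c_-\ge\sigma\sqrt D$.
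\end{proof}

\subsection{No invasion for $c>c_*$}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:speed}]
For $\delta\ge2$ we have $\zeta_1=\zeta_*$, and Theorem~\ref{thm:invade} applies. Let $\delta<2$. Fix $\zeta\in(\delta/2,1)$ and $\sigma>2\sqrt{r\zeta}$, and define $\xi$ as in Lemma~\ref{lem:outer}. Suppose that
\begin{equation}\label{eq:boot2}
z\le\zeta\qquad\text{on }\{\xi\ge0,\ t\le T\}.
\end{equation}
This is true for $T=0$.

Take $(t,x)$ with $t\le T$ and $\xi(t,x)\ge0$. Put $e=x/|x|$, and consider the event
\[
\mathcal E:=\bigl\{\sqrt{2\tau/D}\,N\cdot e\le D^{-1/4}\bigr\}\cup\{\tau\le D\}.
\]
Its probability tends to $1/2$ as $D\to0$, and it contributes at most $\mathbb P(\mathcal E)$ to \eqref{eq:acid}.

Outside $\mathcal E$ we have $N\cdot e>0$, so the term containing $w_0$ vanishes. The tumor is evaluated only at points where $\xi\ge D^{-1/4}$, against a Gaussian of variance at least $2$. For such a Gaussian, the mean of any $g\ge0$ is at most $C_n\sup_y\int_{B_1(y)}g$. By \eqref{eq:outer},
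\[
w(t,x)\le\mathbb P(\mathcal E)+Ce^{-\mu D^{-1/4}}=\tfrac12+o(1),
\]
where $o(1)$ is independent of $T$ and of the data.

Fix $\zeta'\in(\delta/2,\zeta)$. For small $D$, we obtain $\delta w\le\zeta'$ on $\{\xi\ge0,\ t\le T\}$. Since $\xi$ decreases in time, (Z2) gives $z\le\zeta'$ on the same set. Because $\partial_tz\le\delta$, condition \eqref{eq:boot2} then holds up to time $T+(\zeta-\zeta')/\delta$. It therefore holds for all times, and Lemma~\ref{lem:outer} gives $c_+\le\sigma\sqrt D$. Choosing $\zeta$ close to $\delta/2$ and $\sigma$ close to $2\sqrt{r\zeta}$ completes the proof.
\end{proof}

\appendix

\section{Global solutions}\label{app:A}

A \emph{solution} is a triple $(u,v,w)$ with values in $[0,1]$ and the prescribed data, such that:
\begin{itemize}
\item $w$ is given by \eqref{eq:acid}, and $z=1-u$ solves its equation in \eqref{eq:scaled} at every $x$;
\item $v\in C([0,\infty);L^2_{\rm loc})$, $\nabla v\in L^2_{\rm loc}((0,\infty)\times\R^n)$, and $v$ is a weak solution of its equation in \eqref{eq:scaled}.
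\end{itemize}
The functions $w$ and $z$ are continuous. Since $v_0\not\equiv0$, we have $w>0$ and hence $z>0$ for $t>0$. The equation for $v$ is thus locally uniformly parabolic for $t>0$. By the H\"older estimate and the Harnack inequality \cite{AS}, $v$ is continuous and positive there.

\begin{lemma}
For all data as in Section~1, a global solution exists.
\end{lemma}

\begin{proof}
Replace the diffusivity by $z+\eps$. In \eqref{eq:acid}, replace $v(t)$ by $v(t-\eps)$, with $v=v_0$ for negative times. On successive time intervals of length $\eps$, solve for $w_\eps$, then for $z_\eps$, and then for $v_\eps$. The last equation is uniformly parabolic, and all three functions stay in $[0,1]$.

For $\varphi\in C_c^1(\R^n)$, the energy estimate reads
\[
\int\varphi^2v_\eps(t)^2+\int_0^t\!\!\int\varphi^2(z_\eps+\eps)|\nabla v_\eps|^2\le\int\varphi^2v_0^2+C_\varphi t.
\]
Consequently $|\int(v_\eps(t)-v_0)\varphi|\le C_\varphi\sqrt t$ for $t\le1$.

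Along a subsequence, $v_\eps\to v$ weakly-$*$. Then $w_\eps\to w$ and $z_\eps\to z$ locally uniformly, and the limits solve their equations. The last estimate shows that $v\not\equiv0$ on every strip $(0,t)\times\R^n$. Hence $w,z>0$ for $t>0$.

On compact subsets of $\{t>0\}$, the equations for $v_\eps$ are therefore uniformly parabolic for small $\eps$. The H\"older and energy estimates allow us to pass to the limit. The two estimates above give $v(t)\to v_0$ in $L^2_{\rm loc}$ as $t\to0$.
\end{proof}

\section{Parabolic estimates}\label{app:B}

Let $g$ denote $v$ or $1-v$. Then $\partial_tg=\nabla\cdot(z\nabla g)+ag$, with $a=r(1-v)$ or $a=-rv$, respectively. In both cases $|a|\le r$. The first two statements below are the Harnack inequality and the local maximum estimate of Moser \cite{Moser}, in the form with lower-order terms \cite{AS}.
\begin{enumerate}
\item[(P1)] For $R\ge1$ and $\zeta>0$ there is $\kappa=\kappa(n,r,R,\zeta)\in(0,1)$ such that, if $t>2$ and $z\ge\zeta$ on $[t-2,t]\times B_{4R}(y)$, then
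\[
\inf_{B_{3R}(y)}v(t,\cdot)\ge\kappa\sup_{B_{3R}(y)}v(t-1,\cdot).
\]
\item[(P2)] If $t>1$ and $z\ge\zeta>0$ on $[t-1,t]\times B_1(y)$, then
\[
g(t,y)^2\le C(n,r,\zeta)\int_{t-1}^t\int_{B_1(y)}g^2.
\]
\item[(P3)] Let $\Phi=e^\psi$ with $\psi$ Lipschitz, and assume that $\int g^2\Phi^2dx$ is locally bounded in time. Then, in time-integrated form,
\[
\frac d{dt}\int g^2\Phi^2\le2\int g^2\Phi^2\bigl(\partial_t\psi+z|\nabla\psi|^2+a\bigr).
\]
\end{enumerate}
To prove (P3), test the equation with $g\Theta^2$, where $\Theta=\Phi\chi(x/j)$ and $\chi$ is a cutoff equal to $1$ near the origin. Use
\[
-z\Theta^2|\nabla g|^2-2zg\Theta\,\nabla g\cdot\nabla\Theta\le zg^2|\nabla\Theta|^2,
\]
and let $j\to\infty$. No lower bound on $z$ is needed.

\end{document}
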